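# The Domain of Existence and the Instability of Quartic Scalar Clouds on Kerr Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which subextremal Kerr black holes carry a nodeless synchronised cloud of a complex scalar field with attractive quartic self-interaction. For each winding number $m\ge1$, such a cloud exists if and only if the field mass $\mu$ exceeds the mass $\mu_m$ of the fundamental linear cloud. The domain is larger than the one found numerically. It contains every Schwarzschild black hole, and every subextremal Kerr black hole with $\sqrt3\,m\Omega_H\le\mu$. On large black holes the clouds we construct concentrate at the equator of the horizon, with energy asymptotic to $\sqrt{M^2-a^2}/r_+$ times that of the static flat-space soliton. We also prove that every nodeless quartic cloud has an exponentially growing mode that is regular on the future horizon.

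## 1 Introduction

No-hair theorems exclude static scalar fields outside a black hole under positivity assumptions on the potential [1]. A complex field can avoid them by rotating in step with the horizon, $\omega=m\Omega_H$. For a free massive field this gives linear clouds on existence lines in the Kerr parameter space [2–4], from which hairy black holes bifurcate [5, 6]. With a stabilised sextic potential, the lines open into two-dimensional regions of Q-clouds [7]. A second way to avoid the theorems is to let the potential become negative [8, 9], as happens for

$$
U=\mu^2|\Phi|^2-\lambda|\Phi|^4,\qquad \mu,\lambda>0. \tag{1}
$$

Mennenga [10] computed synchronised clouds for (1) on fixed Kerr backgrounds. His solutions fill a finite region for each $m$. On Schwarzschild backgrounds two branches merge at a maximal horizon area, and on Kerr backgrounds the region approaches extremality only in places. Their stability was left open. In the related problem of vacuum decay, Gorbunov, Levkov and Maslov [11] found aspherical critical bubbles near Schwarzschild horizons for a negative quartic coupling. We know of no existence proof for the clouds of [10].

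This paper has two aims. The first is to find the exact domain of the nodeless clouds. We prove that the linear existence line is its only boundary within the subextremal Kerr family (Theorem 1). The folds found in [10] therefore end particular branches, but clouds continue to exist beyond them. We describe our solutions near the linear line (Theorem 2) and on large black holes (Theorem 3). The second aim is to prove that all nodeless clouds are linearly unstable (Theorem 4).

The main obstacle to existence is that the reduced equation is four-dimensional at the two poles of the horizon, so that the cubic term is Sobolev critical there. We restore compactness by working in a cone of monotone functions. This idea goes back to Serra and Tilli [12]. Angular cones were developed by Boscaggin, Colasuonno, Noris and Weth [13] and by Cowan and Moameni [14]. In [13] the coefficient of the nonlinearity must increase towards the equator, whereas on Kerr it decreases. We overcome this by imposing monotonicity on $\phi/\sin^m\theta$. For the instability we use the established method of following a self-adjoint operator as a function of the growth rate (see e.g. [15]).

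## 2 Theoretical Framework

### 2.1 The Model

We use the conventions of [10] and neglect backreaction. The field equation is

$$
\Box\Phi=(\mu^2-2\lambda|\Phi|^2)\Phi. \tag{2}
$$

The background is Kerr with $0\le a<M$. Put $b=\sqrt{M^2-a^2}$ and

$$
r_\pm=M\pm b,\quad \Delta=(r-r_+)(r-r_-),\quad \Sigma=r^2+a^2\cos^2\theta,\quad \Omega_H=\frac{a}{r_+^2+a^2}=\frac{a}{2Mr_+}.
$$

In Boyer–Lindquist coordinates $\sqrt{-g}=\Sigma\sin\theta$, and

$$
\Sigma\Box=\partial_r\Delta\partial_r+\frac{1}{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\frac{[(r^2+a^2)\partial_t+a\partial_\varphi]^2}{\Delta}+\frac{[\partial_\varphi+a\sin^2\theta\,\partial_t]^2}{\sin^2\theta}. \tag{3}
$$

### 2.2 The Ansatz

Fix an integer $m\ge1$ and set

$$
\Phi=\phi(r,\theta)e^{i(m\varphi-\omega t)},\qquad \omega=m\Omega_H,\qquad \kappa^2=\mu^2-\omega^2,
$$

with $\phi$ real. Since $am=\omega(r_+^2+a^2)$, Eq. (2) becomes

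$$
L\phi=2\lambda\Sigma\phi^3,\qquad L=-\partial_r\Delta\partial_r+G+\kappa^2\Sigma-\omega^2h, \tag{4}
$$

where

$$
G=-\frac{1}{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{m^2}{\sin^2\theta},\qquad h=2Mr+4M^2\,\frac{r-r_+}{r-r_-}.
$$

Write $r=M+b\cosh\xi$. Then $\partial_r\Delta\partial_r=\partial_\xi^2+\coth\xi\,\partial_\xi$ is the radial Laplacian of the hyperbolic plane. Introduce an auxiliary angle $\tau$ and the manifold

$$
X=\mathbb H^2\times S^2,\qquad ds_X^2=d\xi^2+\sinh^2\xi\,d\tau^2+d\theta^2+\sin^2\theta\,d\varphi^2.
$$

The $\tau$-independent function $u=\phi e^{im\varphi}$ satisfies

$$
-\nabla_X^2u+(\kappa^2\Sigma-\omega^2h)u=2\lambda\Sigma|u|^2u. \tag{5}
$$

The horizon $\xi=0$ and the axis are interior to $X$. The quasi-isotropic radius of [10] is $\tfrac b2e^\xi$, so a smooth $u$ obeys the horizon and axis conditions imposed there.

Smoothness of $u$ also gives regularity on the future horizon. Indeed, a smooth even function of $\xi$ is a smooth function of $r$. In the ingoing coordinates $v=t+\int(r^2+a^2)\,dr/\Delta$ and $\tilde\varphi=\varphi+\int a\,dr/\Delta$, the phase is

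$$
m\varphi-\omega t=m\tilde\varphi-\omega v+\omega\int\frac{r+r_+}{r-r_-}\,dr,
$$

which is smooth at $r_+$.

Unless another measure is shown, integrals are taken over the strip $(r_+,\infty)\times(0,\pi)$ with measure $\sin\theta\,dr\,d\theta$. Define

$$
D(\phi)=\int\Big(\Delta\phi_r^2+\phi_\theta^2+\frac{m^2\phi^2}{\sin^2\theta}\Big),\qquad P(\phi)=\int\Sigma\phi^2,\qquad N(\phi)=\int\Sigma\phi^4.
$$

The quadratic form of $L$ is

$$
q(\phi)=D(\phi)+\kappa^2P(\phi)-\omega^2\int h\phi^2.
$$

Let $\mathcal H$ be the Hilbert space of real functions with $\|\phi\|^2=D(\phi)+P(\phi)<\infty$. A **cloud** is a nonzero $\phi\in\mathcal H$ for which $u$ is a smooth solution of (5) on $X$. It is **nodeless** if $\phi>0$ in the open strip.

A cloud satisfies $q(\phi)=2\lambda N(\phi)$. Because $(\partial_t+\Omega_H\partial_\varphi)\Phi=0$, the combination $T^t{}_t+\Omega_HT^t{}_\varphi$ equals the Lagrangian. The energy and angular momentum are therefore given by

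$$
E-\Omega_HJ=2\pi\,[q(\phi)-\lambda N(\phi)]=\pi q(\phi),\qquad J=4\pi m\int B\phi^2, \tag{6}
$$

where

$$
B=\omega\Big[(r^2+a^2)\frac{r+r_+}{r-r_-}+r_+^2+a^2\cos^2\theta\Big],\qquad 0\le B\le C\Sigma.
$$

### 2.3 Variational Method

We use four standard facts.

- Smooth functions with compact support in the open strip are dense in $\mathcal H$. The horizon and axis have codimension two in $X$, so logarithmic cutoffs apply.
- $N(\phi)\le C\|\phi\|^4$. This is Sobolev's inequality on $X$ for bounded $r$, and on the exterior of a ball in $\mathbb R^3$ for large $r$.
- If $V/\Sigma$ is bounded and tends to zero at infinity, then $\int V\phi^2$ is a compact form on $\mathcal H$, by Rellich's theorem. This applies to $V=h$.
- If $\mu>\omega$, every cloud decays exponentially. At large $r$, Eq. (5) is a uniformly elliptic subcritical equation in three dimensions. Local estimates give $u\to0$, and comparison with $e^{-\kappa r/2}$ gives the decay.

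The first lemma is Picone's inequality.

**Lemma 1.** *Let $\phi$ be a positive classical solution of (4) in the open strip, with no boundary conditions imposed. For every $g\in\mathcal H$,*

$$
q(g)\ge2\lambda\int\Sigma\phi^2g^2+\int\phi^2\Big[\Delta\,(g/\phi)_r^2+(g/\phi)_\theta^2\Big]. \tag{7}
$$

*Proof.* For compactly supported smooth $g$, multiply (4) by $g^2/\phi$ and integrate by parts. This gives equality. Density and Fatou's lemma give (7). ∎

Let $\mathcal C$ be the cone of functions

$$
\phi=\sin^m\theta\;\psi(r,y),\qquad y=\sin^2\theta,
$$

with $\psi$ nonnegative and nondecreasing in $y$ for almost every $r$. Such functions are even about the equator and increase towards it. The cone $\mathcal K=\mathcal C\cap\mathcal H$ is closed and convex, hence weakly closed. For $0<\delta<1/2$ let

$$
Z_\delta=\{\xi<\delta,\ |\theta-\pi/2|<\delta\},
$$

a neighbourhood of the equator of the horizon.

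**Lemma 2.** *For $\phi\in\mathcal K$ and $R>r_+$,*

$$
\int_{r<R}\phi^6\le C_R\|\phi\|^6,\qquad \int_{Z_\delta^c}r\,\Sigma\phi^4\le C_\delta\,P(\phi)\|\phi\|^2. \tag{8}
$$

*The constants do not depend on $\mu$. Moreover, $N$ is continuous along weakly convergent sequences in $\mathcal K$.*

*Proof.* We have $\phi(r,\theta)\le\phi(r,\theta+\pi/4)$ for $0<\theta<\pi/4$. The integrals of $\phi^6$ over $r<R$ and of $r\Sigma\phi^4$ over $\xi>\delta$ are therefore bounded by constant multiples of their parts in the band $|\theta-\pi/2|<\pi/4$. In the band, $\phi$ is an $H^1$ function on the three-dimensional region with coordinates $(\xi,\tau,\theta)$. The embedding $H^1\subset L^6$ gives the first estimate.

For the second we use the two-dimensional inequality

$$
\|F\|_{L^4}^4\le C\|F\|_{L^2}^2\|F\|_{H^1}^2. \tag{9}
$$

Regard the part $\xi>\delta$ of the band as a planar sector with area element $r\,dr\,d\theta$. There $\Delta$ and $\Sigma$ are comparable to $r^2$. Applying (9) to $F=\sqrt r\,\phi$ gives the estimate on $\xi>\delta$.

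On the remaining set, where $\xi\le\delta$ and $|\theta-\pi/2|\ge\delta$, monotonicity gives

$$
\phi(r,\theta)\le\bar\phi(r):=\frac1\delta\int_{\pi/2-\delta}^{\pi/2}\phi(r,\theta')\,d\theta'.
$$

On the disc $\xi<\delta$ in $\mathbb H^2$, the $L^2$ and $H^1$ norms of $\bar\phi$ are at most $C_\delta P(\phi)^{1/2}$ and $C_\delta\|\phi\|$. Applying (9) to $\bar\phi$ completes (8).

A weakly convergent sequence in $\mathcal K$ converges in $L^2(r<R)$ by Rellich's theorem, and hence in $L^4(r<R)$ by the first estimate. By the second, the contribution of $r>R$ to $N$ is uniformly $O(1/R)$. ∎

For $\mu>\omega$ the form $q$ is closed and bounded below in $L^2(\sin\theta\,dr\,d\theta)$. We also write $L$ for the associated self-adjoint operator.

**Lemma 3.** *(i) If $\phi\in\mathcal C$, then $\Sigma\phi^3\in\mathcal C$. (ii) If $\mu>\omega$, then $e^{-tL}$ preserves $\mathcal C\cap L^2$ for $t\ge0$.*

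*Proof.* (i) We have $\Sigma\phi^3/\sin^m\theta=(r^2+a^2-a^2y)\,y^m\psi^3$. Since $r>a$ and $m\ge1$,

$$
\partial_y\big[(r^2+a^2-a^2y)y^m\big]=y^{m-1}\big[m(r^2+a^2)-(m+1)a^2y\big]\ge y^{m-1}(mr^2-a^2)\ge0.
$$

(ii) Split

$$
L=L_r+G+\kappa^2a^2\cos^2\theta,\qquad L_r=-\partial_r\Delta\partial_r+\kappa^2r^2-\omega^2h.
$$

The first two terms act on different variables, and the third is bounded. By the Trotter product formula it suffices to treat the three semigroups separately.

The third is multiplication by $e^{-t\kappa^2a^2(1-y)}$, which is positive and nondecreasing in $y$.

The semigroup $e^{-tL_r}$ preserves positivity, because taking absolute values does not increase the form of $L_r$ (the Beurling–Deny criterion). It acts only on $r$, and membership of $\mathcal C$ is a family of linear inequalities in the angular variable. Hence it preserves $\mathcal C\cap L^2$.

Finally, $G(\sin^m\theta\,\psi)=\sin^m\theta\,[m(m+1)-\mathcal J]\psi$, where

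$$
\mathcal J=4y(1-y)\partial_y^2+[4(m+1)-(4m+6)y]\,\partial_y.
$$

By Bernstein approximation it suffices to consider polynomials $\psi$ that are nonnegative and nondecreasing on $[0,1]$. The solution of $\psi_t=\mathcal J\psi$ remains a polynomial, and $\zeta=\psi_y$ satisfies

$$
\zeta_t=4y(1-y)\zeta_{yy}+[4(m+2)-(4m+14)y]\,\zeta_y-(4m+6)\zeta.
$$

In both equations the diffusion coefficient vanishes at the endpoints, and the drift is positive at $y=0$ and negative at $y=1$. The derivative terms are thus nonnegative at any minimum on $[0,1]$, including an endpoint minimum. The maximum principle preserves $\psi\ge0$ and $\zeta\ge0$. ∎

## 3 Linear Clouds

The threshold is known from the linear theory [2–4]. We record it in the form we need. Define $\mu_m\ge0$ by

$$
\mu_m^2=\omega^2+\sup_{0\ne g\in\mathcal H}\frac{\omega^2\int hg^2-D(g)}{P(g)}. \tag{10}
$$

Then

$$
q(g)\ge(\mu^2-\mu_m^2)P(g). \tag{11}
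$$

The product $M\mu_m$ depends only on $a/M$ and $m$.

**Lemma 4.** *If $a=0$, then $\mu_m=0$. If $a>0$, then $\omega<\mu_m<\sqrt3\,\omega$, and at $\mu=\mu_m$ the kernel of $L$ is spanned by a positive function $f\in\mathcal K$. For $\mu>\mu_m$, the form $q$ is equivalent to $\|\cdot\|^2$.*

*Proof.* Take $g=\sin^m\theta\,\chi(r/R)$, with $\chi$ a bump function supported in $(1,2)$. As $R\to\infty$, the quantities $D(g)$, $\int hg^2$ and $P(g)$ have orders $R$, $R^2$ and $R^3$. This gives $\mu_m=0$ for $a=0$, and $\mu_m>\omega$ for $a>0$.

Let $a>0$. By (10), the supremum of the compact form $\omega^2\int hg^2$ on the set $D+(\mu_m^2-\omega^2)P=1$ equals one. It is therefore attained. The modulus of a maximiser is a maximiser, and it is positive by the strong maximum principle. Thus every nonzero element of the kernel has one sign, so the kernel is one-dimensional.

For nonzero $g\in\mathcal C\cap L^2$, the functions $e^{-tL}g$ converge as $t\to\infty$ to a positive multiple of $f$. Lemma 3 gives $f\in\mathcal K$.

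Since $2M\omega\le m$ and $r>M$,

$$
\omega^2h\le\omega^2(4M^2+2Mr)<m^2+2\omega^2\Sigma.
$$

Inserting $f$ in (10) gives $\mu_m^2<3\omega^2$. The last assertion follows by combining (11) with $q\ge D-CP$. ∎

The function $f$ is the linear cloud with $n=0$ and $\ell=m$, so $\mu=\mu_m$ is the fundamental existence line. We normalise it by $P(f)=1$. The bound $\mu_m<\sqrt3\,\omega$ also follows from the spin-dependent bound of Hod [16]; see the discussion in [17].

## 4 Quartic Q-Clouds

**Theorem 1.** *Let $0\le a<M$, $m\ge1$ and $\mu,\lambda>0$. A nodeless cloud exists if and only if*

$$
\mu>\mu_m(M,a).
$$

*In that case there is an exponentially decaying cloud in $\mathcal K$ that attains*

$$
\Lambda=\inf_{0\ne g\in\mathcal K}\frac{q(g)^2}{N(g)}>0, \tag{12}
$$

*and it has $E-\Omega_HJ=\pi\Lambda/(2\lambda)$. If $\mu\le\mu_m$, Eq. (4) has no positive solution, whatever its behaviour at the horizon or at infinity.*

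*Proof. Necessity.* For $a=0$ there is nothing to prove. For $a>0$, let $\phi$ be a positive solution and put $g=f$ in (7). Then

$$
\mu^2-\mu_m^2=q(f)\ge2\lambda\int\Sigma\phi^2f^2>0.
$$

*Sufficiency.* Let $\mu>\mu_m$. We first show that

$$
g\in\mathcal K\quad\Longrightarrow\quad L^{-1}(\Sigma g^3)\in\mathcal K. \tag{13}
$$

Here $L^{-1}:\mathcal H^*\to\mathcal H$ exists by Lemma 4. Put $F=\Sigma g^3$ and

$$
F_k=\mathbf 1_{r<k}\,\min(F,\,k\sin^m\theta).
$$

By Lemma 3(i), $F_k\in\mathcal C\cap L^2$. By (11) and Lemma 3(ii),

$$
L^{-1}F_k=\int_0^\infty e^{-tL}F_k\,dt\in\mathcal K.
$$

For $w\in\mathcal H$, Hölder's inequality gives

$$
\Big|\int(F-F_k)w\Big|\le\Big(\int\Sigma^{-1/3}|F-F_k|^{4/3}\Big)^{3/4}N(w)^{1/4}.
$$

Dominated convergence shows that $F_k\to F$ in $\mathcal H^*$. This proves (13).

By Lemmas 2 and 4, $N$ attains its maximum on $\{g\in\mathcal K:q(g)\le1\}$. A maximiser $g$ has $q(g)=1$ and $N(g)=1/\Lambda$. Let $w=L^{-1}(\Sigma g^3)$, and write $q(\cdot,\cdot)$ for the bilinear form. The Cauchy–Schwarz inequality gives

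$$
\Lambda^{-1}=\int\Sigma g^4=q(w,g)\le q(w)^{1/2}.
$$

Since $w\in\mathcal K$, Hölder's inequality and (12) give

$$
q(w)=\int\Sigma g^3w\le N(g)^{3/4}N(w)^{1/4}\le\Lambda^{-1}q(w)^{1/2}.
$$

Equality therefore holds in the Cauchy–Schwarz inequality, and $w=g/\Lambda$. Thus

$$
\phi=\sqrt{\Lambda/(2\lambda)}\;g
$$

solves (4) against all test functions in $\mathcal H$, and $q(\phi)=\Lambda/(2\lambda)$.

Averaging test functions over $\tau$ and $\varphi$ shows that $u$ solves (5) weakly on all of $X$. By (8), $|u|^2\in L^3_{\rm loc}(X)$. Since $3>\tfrac12\dim X$, elliptic regularity makes $u$ locally bounded, and then smooth. The strong maximum principle gives $\phi>0$ off the axis, including on the horizon. Decay follows from $\mu>\mu_m\ge\omega$, and the energy formula from (6). ∎

Lemma 4 and the inequality $\Omega_H<1/(2M)$ give an explicit part of the domain.

**Corollary.** *For every $m\ge1$, nodeless clouds exist*

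1. *on every Schwarzschild black hole;*
2. *on every subextremal Kerr black hole with $\sqrt3\,m\Omega_H\le\mu$;*
3. *at every subextremal spin, if $M\mu\ge\sqrt3\,m/2$.*

There is thus no maximal horizon area. The domain also comes arbitrarily close to every point of the extremal curve with $M\mu\ge\sqrt3\,m/2$.

Combining (11) with $q(\phi)=2\lambda N(\phi)$ shows that every cloud obeys

$$
2\lambda\,\phi_{\max}^2\ge\mu^2-\mu_m^2\ge\mu^2-3m^2\Omega_H^2.
$$

For $\lambda=2$, Ref. [10] regards the quartic model as an approximation to the cosine potential when $\phi_{\max}\le0.2945\,\mu$. No cloud with $m\Omega_H<0.46\,\mu$ meets this criterion.

We call the solutions of Theorem 1 *minimising clouds*. At the boundary of the domain they reduce to the linear cloud.

**Theorem 2.** *Fix $M$, $a>0$, $m$ and $\lambda$. As $\epsilon=\mu^2-\mu_m^2\downarrow0$, every minimising cloud satisfies*

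$$
\phi=\sqrt{\frac{\epsilon}{2\lambda N(f)}}\;f+O(\epsilon)\qquad\text{in }\mathcal H.
$$

*Proof.* Let $q_0$ be the form at $\mu=\mu_m$. Write $\phi=cf+g$ with $\int\Sigma fg=0$; then $c>0$. The form $q_0$ is nonnegative and is a compact perturbation of a coercive form. Its kernel is spanned by $f$, so $q_0(g)\ge C^{-1}\|g\|^2$.

Since $f\in\mathcal K$, we have $\Lambda\le\epsilon^2/N(f)$. Hence

$$
q(\phi)=q_0(g)+\epsilon\,[c^2+P(g)]\le C\epsilon^2.
$$

This gives $c=O(\epsilon^{1/2})$ and $\|g\|=O(\epsilon)$. Also

$$
\|g\|^2\le Cq(\phi)=2\lambda CN(\phi)\le C'(c^4+\|g\|^4),
$$

so $\|g\|=O(c^2)$. Pairing (4) with $f$ gives

$$
\epsilon c=2\lambda\int\Sigma\phi^3f=2\lambda N(f)c^3+O(c^4).
$$

Solving for $c$ proves the claim. ∎

## 5 Clouds on Large Black Holes

We now describe the clouds far beyond the fold of [10]. Let

$$
S=\inf_{0\ne g\in H^1(\mathbb R^3)}\frac{\int_{\mathbb R^3}(|\nabla g|^2+g^2)\,dz}{\big(\int_{\mathbb R^3}g^4\,dz\big)^{1/2}},\qquad E_0=\frac{\mu S^2}{4\lambda}.
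$$

Then $E_0$ is the energy of the static, spherically symmetric ground state of (2) in Minkowski space.

**Theorem 3.** *Fix $a/M\in[0,1)$ and $m\ge1$. As $M\mu\to\infty$, minimising clouds satisfy*

$$
\frac{E}{E_0}\longrightarrow\frac{\sqrt{M^2-a^2}}{M+\sqrt{M^2-a^2}}. \tag{14}
$$

*For each $\delta$, the fraction of $N(\phi)$ outside $Z_\delta$ is $O(1/(M\mu))$.*

*Proof.* By scaling, we may fix $M,a,\lambda$ and let $\mu\to\infty$. Uniformly on $\mathcal H$,

$$
q=(1+O(\mu^{-2}))(D+\mu^2P),\qquad P\le Cq/\mu^2,\qquad \|\cdot\|^2\le Cq. \tag{15}
$$

Near the equator of the horizon use the coordinates $z=(\xi\cos\tau,\ \xi\sin\tau,\ \theta-\pi/2)\in\mathbb R^3$. On $Z_{2\delta}$, up to factors $1+O(\delta)$, the measure is $(b/2\pi)\,dz$, the gradient term $\Delta\phi_r^2+\phi_\theta^2$ is $|\nabla_z\phi|^2$, and $\Sigma$ is $r_+^2$. We claim that

$$
\Lambda=(1+o(1))\,\frac{b\mu S^2}{2\pi r_+}. \tag{16}
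$$

For the upper bound, let $g\in C_c^\infty(\mathbb R^3)$ be radial, nonnegative and nonincreasing. For large $\mu$, the function $\sin^m\theta\;g(\mu r_+z)$ belongs to $\mathcal K$. Its quotient in (12) is

$$
(1+o(1))\,\frac{b\mu}{2\pi r_+}\,\frac{\|g\|_{H^1}^4}{\|g\|_{L^4}^4}.
$$

By symmetric decreasing rearrangement, the last factor can be made arbitrarily close to $S^2$.

For the lower bound, let $\phi\in\mathcal K$. Choose a smooth cutoff $\chi$ equal to one on $Z_\delta$ and supported in $Z_{2\delta}$. Rescaling the definition of $S$ gives

$$
\int_{\mathbb R^3}(\chi\phi)^4dz\le\frac{1}{\mu r_+S^2}\Big(\int_{\mathbb R^3}\big[|\nabla(\chi\phi)|^2+\mu^2r_+^2\chi^2\phi^2\big]dz\Big)^2.
$$

By (15), the terms containing $\nabla\chi$ are at most $C_\delta\,q(\phi)/\mu$. Therefore

$$
\int_{Z_\delta}\Sigma\phi^4\le\big(1+C\delta+C_\delta/\mu\big)\frac{2\pi r_+}{b\mu S^2}\,q(\phi)^2.
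$$

Outside $Z_\delta$, Eqs. (8) and (15) give

$$
\int_{Z_\delta^c}\Sigma\phi^4\le C_\delta\,q(\phi)^2/\mu^2. \tag{17}
$$

Adding these estimates, and letting first $\mu\to\infty$ and then $\delta\to0$, proves (16).

For a minimising cloud, $N=q^2/\Lambda$, so (16) and (17) give the concentration. Theorem 1 gives $E-\Omega_HJ=(1+o(1))(b/r_+)E_0$. By (6) and (15), $J=O(q/\mu^2)=O(1/\mu)$, which is negligible. ∎

In the static case $\Omega_H=0$, the energy tends to $E_0/2$ for every winding number. The cloud is then a thin ring attached to the equator of the horizon.

## 6 Unstable Modes

Let $\phi$ be any nodeless cloud, minimising or not. Perturb it by

$$
\delta\Phi=\eta(t,r,\theta)\,e^{i(m\varphi-\omega t)}.
$$

Using (3), the linearisation of (2) is

$$
A\eta_{tt}-2iB\eta_t+L\eta=W(2\eta+\bar\eta),
$$

where $B$ is as in (6) and

$$
A=\frac{(r^2+a^2)^2}{\Delta}-a^2\sin^2\theta\ge\Sigma,\qquad W=2\lambda\Sigma\phi^2.
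$$

Put $L_-=L-W$ and $L_+=L-3W$, with quadratic forms $q_\mp$. For $\eta=e^{\sigma t}(\alpha+i\beta)$ with $\sigma,\alpha,\beta$ real, the equation becomes

$$
(L_++\sigma^2A)\alpha+2\sigma B\beta=0,\qquad (L_-+\sigma^2A)\beta-2\sigma B\alpha=0. \tag{18}
$$

Let $\mathcal H_A$ be the space of $g\in\mathcal H$ with $\|g\|^2+\int Ag^2<\infty$, equipped with this norm.

**Theorem 4.** *For every nodeless cloud, Eq. (18) has a nonzero solution $(\alpha,\beta)\in\mathcal H_A^2$ with*

$$
0<\sigma\le\sqrt{6\lambda}\,\phi_{\max}.
$$

*The corresponding perturbation $\delta\Phi$ extends smoothly to the future event horizon.*

*Proof. Step 1: the phase mode is not normalisable.* By Theorem 1, $\mu>\mu_m$. Hence $q$ is coercive, $\phi$ decays, and $\int Wg^2$ is a compact form.

Lemma 1 shows that $q_-\ge0$, with equality only on multiples of $\phi$. The strong maximum principle on $X$ gives $\phi(r_+,\theta)>0$ for $0<\theta<\pi$. Since $A$ has a simple pole at $r_+$, we have $\int A\phi^2=\infty$. Consequently

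$$
g\in\mathcal H_A,\quad q_-(g)=0\qquad\Longrightarrow\qquad g=0. \tag{19}
$$

*Step 2: elimination of $\beta$.* For $\sigma>0$, the form $q_-(g)+\sigma^2\int Ag^2$ is coercive on $\mathcal H_A$. This follows from $q_-\ge0$, $q_-\ge D-CP$ and $A\ge\Sigma$. The inverse

$$
R_\sigma=(L_-+\sigma^2A)^{-1}:\mathcal H_A^*\to\mathcal H_A
$$

is positive and norm continuous in $\sigma$. Define

$$
p_\sigma(g)=q(g)+\sigma^2\int Ag^2+4\sigma^2\int Bg\,R_\sigma(Bg),\qquad 
\gamma(\sigma)=\sup_{0\ne g\in\mathcal H_A}\frac{3\int Wg^2}{p_\sigma(g)}.
$$

The form $p_\sigma$ is bounded, coercive and norm continuous in $\sigma>0$. Thus $\gamma$ is continuous, and compactness shows that the supremum is attained.

If $\gamma(\sigma)=1$, a maximiser $\alpha$ and $\beta=2\sigma R_\sigma(B\alpha)$ solve (18). Since $\gamma(\sigma)\le6\lambda\phi_{\max}^2/\sigma^2$, it suffices to show that $\gamma(\sigma)>1$ for small $\sigma$.

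*Step 3: small $\sigma$.* We have $q_+(\phi)=-2\int W\phi^2<0$. By density there is a smooth $g$, compactly supported in the open strip, with $q_+(g)<0$. Put $w_\sigma=\sigma^2R_\sigma(Bg)$. Testing its equation with $w_\sigma$ gives

$$
q_-(w_\sigma)+\sigma^2\int Aw_\sigma^2=\sigma^2\int Bg\,w_\sigma\le C\sigma^2\Big(\int Aw_\sigma^2\Big)^{1/2}.
$$

Hence $\int Aw_\sigma^2\le C$ and $q_-(w_\sigma)\le C\sigma^2$, so $w_\sigma$ is bounded in $\mathcal H_A$ as $\sigma\to0$.

The nonnegative form $q_-$ is weakly lower semicontinuous. Every weak limit $w$ therefore has $q_-(w)=0$, and vanishes by (19). It follows that $\int Bg\,w_\sigma\to0$, and

$$
p_\sigma(g)-3\int Wg^2=q_+(g)+\sigma^2\int Ag^2+4\int Bg\,w_\sigma\longrightarrow q_+(g)<0.
$$

Thus $\gamma(\sigma)>1$ for small $\sigma$, and a growing mode exists.

*Step 4: regularity at the horizon.* Put

$$
Y=(\alpha,\beta)e^{im\varphi},\qquad x=r-r_+,\qquad s=\frac{\sigma(r_+^2+a^2)}{2b}.
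$$

Elliptic regularity makes $Y$ smooth for $x>0$. Since $\sigma^2A-2bs^2/x$ is smooth at $x=0$, Eq. (18) has the form

$$
-\partial_x\big[x(x+2b)\partial_xY\big]+\frac{2bs^2}{x}Y-\nabla_{S^2}^2Y=\mathcal MY, \tag{20}
$$

with $\mathcal M$ a matrix smooth up to $x=0$.

The left side is coercive in the energy norm and commutes with rotations of $S^2$. Cut off $Y$ in $x$ and take difference quotients along rotations. By induction, all angular derivatives of $Y$ have finite energy near $x=0$. That is, $Y$ and $x\partial_xY$ lie in $L^2(dx/x;H^k(S^2))$ near $x=0$, for every $k$.

Rewrite (20) as

$$
\big[(x\partial_x)^2-s^2\big]Y=-\frac{x}{x+2b}\big[x\partial_x+\nabla_{S^2}^2+\mathcal M+s^2\big]Y. \tag{21}
$$

This puts $(x\partial_x)^2Y$ in the same spaces. Hence $Y$ and $x\partial_xY$ are bounded in every $H^k(S^2)$.

Now solve (21) as an ordinary differential equation by variation of constants. Boundedness excludes the homogeneous solution $x^{-s}$. Each iteration gains any power of $x$ less than one, at the cost of two angular derivatives. We obtain

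$$
Y\sim\sum_{j\ge0}x^{s+j}Y_j,\qquad Y_j\in C^\infty(S^2).
$$

No logarithms occur, since $s+j\ne\pm s$ for $j\ge1$. By (21) the expansion can be differentiated repeatedly, so $x^{-s}Y$ is smooth up to $x=0$.

Finally, $e^{\sigma t}x^s$ equals $e^{\sigma v}$ times a smooth function of $r$. With the phase computed in Section 2.2, this proves that $\delta\Phi$ is smooth on the future horizon. ∎

In flat space the phase mode is normalisable, so the term $\int Bg\,w_\sigma$ in Step 3 can have a positive limit. This is how charge conservation can stabilise a Q-ball. The horizon removes that term through (19). The growing mode has the same winding number as the cloud, so it differs from the instabilities of hairy black holes in higher azimuthal modes found in [18].

## 7 Conclusion and outlook

For every nonzero winding number, nodeless quartic clouds exist on exactly those subextremal Kerr backgrounds with $\mu>\mu_m$. This replaces the finite numerical region of [10] by an unbounded one. The minimising clouds tend to linear clouds at the existence line, and to rings on the horizon with energy (14) for large black holes. All nodeless clouds, on every branch, are linearly unstable.

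We have not proved that the minimising clouds form a continuous branch, or determined how they connect to the branches of [10]. Theorem 3 suggests looking numerically for the additional solutions with an initial guess peaked at the equator of the horizon. Clouds with nodes, exactly extremal backgrounds, the cosine potential and backreaction are not covered by our results.
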